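\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\dW}{d_{\mathrm W}}
\newcommand{\dZ}{d_{\mathrm Z}}
\newcommand{\sgn}{\operatorname{sgn}}

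\title[Absolute moment theorems on Wiener chaos]
{Absolute moment theorems for real and complex Wiener--It\^o integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F05, 60H05; Secondary 60E15, 60H07}
\keywords{Wiener chaos, fourth moment theorem, absolute moments, complex Wiener--It\^o integrals, optimal rates, stochastic localization}

\begin{document}

\begin{abstract}
We prove that the fourth moment in the theorem of Nualart and Peccati can be replaced by any absolute moment of real order $s\ge1$, $s\ne2$. In particular, every multiple Wiener--It\^o integral $F$ of unit variance satisfies $\E|F|\le\sqrt{2/\pi}$, and its total variation distance to the Gaussian law is at most an absolute constant times the square root of the deficit. This yields a necessary and sufficient condition for asymptotic normality when the orders are unbounded, a regime in which the fourth-moment condition is not necessary. We also determine the Zolotarev distance of order three to the Gaussian law up to absolute constants. For complex integrals of a fixed bidegree $(p,q)$ with $p\ne q$, the first-moment deficit alone is the optimal rate in total variation and in every Sobolev norm. A first moment theorem also holds for all holomorphic functionals, with no restriction on their chaos expansion. As an application, we compute the $L^r\to L^2$ norm of every chaos projection for $r\ge2$.
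\end{abstract}
\maketitle

\section*{Notations}
\begin{center}
\begin{tabular}{@{}r p{0.72\textwidth}@{}}
$N,N'$ :& standard real Gaussian variables, independent of each other and of all other variables.\\
$\zeta$ :& a standard complex Gaussian variable or vector; its coordinates are independent, with $\E\zeta_j^2=0$ and $\E|\zeta_j|^2=1$.\\
$\mathcal H_k$ :& the real Wiener chaos of order $k$.\\
$\mathscr H_{p,q}$ :& the complex Wiener chaos of bidegree $(p,q)$.\\
$\Gamma_F$ :& $k^{-1}\|DF\|^2$ for $F\in\mathcal H_k$, where $D$ is the Malliavin derivative.\\
$\kappa_4(F)$ :& $\E F^4-3$ for a centered real $F$ of unit variance.\\
$\partial,\bar\partial$ :& the Wirtinger derivatives; $\partial\cdot\partial=\sum_j\partial_j^2$.\\
$C^\infty_{\rm pol}$ :& the smooth functions on $\R$ all of whose derivatives grow at most polynomially.
\end{tabular}
\end{center}

\setcounter{tocdepth}{2}
\tableofcontents

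\section{Introduction}

The theory of Gaussian approximation on Wiener chaos is built on the fourth cumulant. Nualart and Peccati \cite{NuPe} proved that a sequence of unit variance in a fixed chaos converges in law to $N$ if and only if $\kappa_4(F_n)\to0$, and Nualart and Ortiz-Latorre \cite{NuOr} showed that this is also equivalent to $\Gamma_{F_n}\to1$. Nourdin and Peccati \cite{NP09,NPbook} bounded the total variation distance by a multiple of $\sqrt{\kappa_4}$. The optimal rate $\max\{|\E F^3|,\kappa_4\}$ was found in \cite{BBNP,NP15}. Recently Chen, Chen and Liu extended it to Sobolev norms of densities for chaotic vectors \cite{CCL1} and for complex multiple integrals \cite{CCL2}.

Two basic questions are left open by this theory. The first is which moments detect normality. Azmoodeh, Malicet, Mijoule and Poly \cite{AMMP} proved that the fourth moment can be replaced by any higher even moment. Their argument, like the product formula and the spectral method of \cite{Ledoux,ACP}, uses that a polynomial in $F$ has a finite chaos expansion. It does not reach $\E|F|$, $\E|F|^3$ or fractional moments. The Edgeworth expansions of \cite{MPS} describe such quantities, but only after $\kappa_4$ is known to be small.

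The second question is what happens when the order of the chaos is not fixed. The condition $\kappa_4(F_n)\to0$ remains sufficient for a Gaussian limit. It is no longer necessary, and the lower bounds in the optimal rates break down; see Remark~\ref{rem:growing}.

Our main result answers the first question for all orders $s\ge1$ and gives a criterion for the second. For a real $F$ with $\E F^2=1$, put
\begin{equation*}
\Delta_s(F):=\frac{\E|F|^s-\E|N|^s}{s-2},\qquad s\in[1,\infty)\setminus\{2\}.
\end{equation*}
Thus $\Delta_1(F)=\sqrt{2/\pi}-\E|F|$ and $\Delta_4(F)=\kappa_4(F)/2$. The distances used below are defined in Subsection~\ref{sec:stein}.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $F\in\mathcal H_k$ with $\E F^2=1$. Then
\begin{equation}\label{eq:order}
\E(|F|-a)_+^2\ge\E(|N|-a)_+^2\qquad\text{for all }a\ge0.
\end{equation}
For every $s\in[1,\infty)\setminus\{2\}$ one has $\Delta_s(F)\ge0$ and
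\begin{equation}\label{eq:main}
\max\{\TV(F,N),\dW(F,N)\}\le2\,\E|\Gamma_F-1|\le C_s\sqrt{\Delta_s(F)},
\end{equation}
where $C_s$ depends only on $s$.
\end{theorem}

\begin{corollary}\label{cor:clt}
Let $F_n\in\mathcal H_{k_n}$ with $\E F_n^2=1$, where the orders $k_n\ge1$ are arbitrary. For each $s\in[1,2)$ the following are equivalent:
\begin{enumerate}[(a)]
\item $F_n$ converges in law to $N$;
\item $\E|F_n|^s\to\E|N|^s$;
\item $\Gamma_{F_n}\to1$ in $L^1$;
\item $\TV(F_n,N)\to0$.
\end{enumerate}
For $s>2$, condition {\rm(b)} implies the others, and it is equivalent to them if $\sup_nk_n<\infty$.
\end{corollary}

Absolute moments also determine the optimal rates. We write $\dZ$ for the Zolotarev distance of order three.

\begin{theorem}\label{thm:rates}
Let $k\ge1$ and $F\in\mathcal H_k$ with $\E F^2=1$.
\begin{enumerate}[(i)]
\item There is an absolute constant $C$ such that
\[
\tfrac16\max\{|\E F^3|,\Delta_3(F)\}\le\dZ(F,N)\le\tfrac16|\E F^3|+C\Delta_3(F).
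\]
If the law of $F$ is symmetric, in particular if $k$ is odd, then
\[
\dZ(F,N)=\tfrac16\bigl(\E|F|^3-\E|N|^3\bigr).
\]
\item For $s\in[1,\infty)\setminus\{2\}$ there are positive constants such that
\[
c_{k,s}\,\kappa_4(F)\le\Delta_s(F)\le C_{k,s}\,\kappa_4(F).
\]
For $s\le4$ the constant $C_{k,s}$ can be chosen independent of $k$.
\end{enumerate}
\end{theorem}

We identify $\C$ with $\R^2$. For a centered complex $F$ with covariance matrix $\Sigma$, let $N_\Sigma$ be the centered Gaussian vector with the same covariance, and set $\Delta_s(F):=(\E|F|^s-\E|N_\Sigma|^s)/(s-2)$. The notation $a_n\asymp b_n$ means that $a_n/b_n$ is eventually bounded above and away from zero.

\begin{theorem}\label{thm:complex}
Let $F_n\in\mathscr H_{p_n,q_n}$ with $p_n+q_n\ge1$, and suppose that the covariance matrices $\Sigma_n$ converge to a positive definite $\Sigma$. Let $s\in[1,\infty)\setminus\{2\}$.
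\begin{enumerate}[(i)]
\item For all large $n$, $\Delta_s(F_n)\ge0$ and $\dW(F_n,N_{\Sigma_n})\le C_{s,\Sigma}\sqrt{\Delta_s(F_n)}$. Consequently $F_n$ converges in law to $N_\Sigma$ if and only if $\E|F_n|\to\E|N_\Sigma|$.
\item Suppose that this convergence holds and that $(p_n,q_n)=(p,q)$ is fixed, with $p+q\ge2$. Let $\varrho_n$ and $\phi_\Sigma$ be the densities of $F_n$ and $N_\Sigma$. For every integer $m\ge0$, every $r\in[1,\infty]$ and $d_*\in\{\TV,d_{\rm Kol},\dW\}$,
\begin{align*}
\|\varrho_n-\phi_\Sigma\|_{W^{m,r}(\R^2)}&\asymp d_*(F_n,N_\Sigma)\\
&\asymp|\E F_n^3|+|\E[F_n^2\overline{F_n}]|+\Delta_s(F_n)+\|\Sigma_n-\Sigma\|_{\HS}.
\end{align*}
If $p\ne q$ and $\E|F_n|^2=1$, all these quantities are $\asymp\sqrt\pi/2-\E|F_n|$.
\end{enumerate}
\end{theorem}

On sums of real chaoses such criteria fail in general. Basse-O'Connor, Kramer-Bang and Svendsen \cite{BKS} showed this for the fourth moment. They obtained positive results for two chaoses of opposite parity and for independent components, and asked when a fourth moment theorem holds for arbitrary expansions. In the complex setting there is an infinite sum of chaoses on which no assumption is needed.

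\begin{theorem}\label{thm:holo}
Let $F\in\bigoplus_{p\ge1}\mathscr H_{p,0}$ with $\E|F|^2=1$. Then
\[
\dW(F,\zeta)^2\le\min\Bigl\{25\Bigl(\frac{\sqrt\pi}2-\E|F|\Bigr),\ 4\bigl(\E|F|^4-2\bigr)\Bigr\}.
\]
\end{theorem}

We comment on three aspects of these results. First, for even integers $s$ the distance bound in Theorem~\ref{thm:main} is due to \cite{NP09,AMMP}. For conditionally Gaussian $F$, such as decoupled chaoses, the sign of $\Delta_s$ follows from Jensen's inequality. To our knowledge, the remaining exponents are new for general $F$, even at a fixed order. The third-moment theorem of Neufcourt and Viens \cite{NV} is a different statement, which concerns $\E F^3$ for quadratic variations of stationary sequences. Comparisons of the type \eqref{eq:order} are familiar from the study of Khintchine inequalities for independent sums; see \cite{FHJSZ}.

Second, the absence of the order from \eqref{eq:main} is what makes Corollary~\ref{cor:clt} possible. Since $\Delta_1(F)\le\dW(F,N)$, closeness in law forces concentration of the Malliavin derivative, without any uniform integrability beyond the variance. By Theorem~\ref{thm:rates}(ii), the case $s=1$ of \eqref{eq:main} contains the classical bound by $\sqrt{\kappa_4}$, up to the value of the constant.

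Third, the proof for real integrals is complex analytic. We deform the underlying Gaussian vector through the complex Gaussian laws with $\E|z|^2=1$ and $\E z^2=\eps$, where $\eps$ ranges over the unit disc, and we deform $F$ by the heat flow at complex time $-\eps$. The $\bar\eps$-derivative of the Malliavin--Stein discrepancy then contains a squared modulus. Integration over the disc produces a \emph{positive} measure $\mu$ on $\R^3$ such that, for even $\psi$,
\begin{equation}\label{eq:even}
\E\psi(F)-\E\psi(N)=\frac14\int_{\R^3}\frac{\psi'''(|y|)}{|y|}\dd\mu(y).
\end{equation}
The deformation itself is the complex-time Segal--Bargmann transform \cite{DHK}, and related flows appear in complex hypercontractivity \cite{Janson}. To bound $\mu$ from below uniformly in the order, we use a decomposition of the complex Gaussian measure due to Klartag \cite{Klartag}, which is based on Eldan's stochastic localization \cite{Eldan}. We include a short proof of the case we need.

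Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:main} establishes \eqref{eq:even} and then proves the theorems above. Section~\ref{sec:app} contains the application to chaos projections, together with examples that delimit the results.

\section{Preliminaries}\label{sec:prelim}

Background on the material of this section can be found in \cite{Ito,NPbook}.

\subsection{Real and complex Wiener--It\^o integrals}

Let $X_1,X_2,\dots$ be the images of an orthonormal basis under a real isonormal Gaussian process. The operator $e^{-\partial\cdot\partial/2}$ maps the monomial $x^\alpha$ to the Hermite polynomial $H_\alpha(x)$. Hence $\mathcal H_k$ is the $L^2$-closure of the variables
\begin{equation}\label{eq:cyl}
F=\bigl(e^{-\partial\cdot\partial/2}f\bigr)(X),\qquad X=(X_1,\dots,X_n),
\end{equation}
where $n\ge1$ and $f$ is a real homogeneous polynomial of degree $k$. We call these variables cylindrical. By hypercontractivity, all $L^r$ norms with $r<\infty$ are equivalent on Gaussian polynomials of a given degree, with constants independent of $n$. Therefore $L^2$-convergence in $\mathcal H_k$ implies convergence of $F$ and of $\Gamma_F$ in every $L^r$. It is thus enough to prove the inequalities in Theorems~\ref{thm:main} and~\ref{thm:rates} for cylindrical $F$, one test function at a time.

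We need three properties of the complex chaoses. If $F\in\mathscr H_{p,q}$, then $\mathrm{Re}\,F$ and $\mathrm{Im}\,F$ belong to the chaos $\mathcal H_{p+q}$ of an associated real process \cite[Theorem~3.3]{ChenLiu}. Multiplying the complex isonormal process by $e^{\ii\theta}$ multiplies $F$ by $e^{\ii(p-q)\theta}$, so the law of $F$ is rotation invariant when $p\ne q$. Finally, $\mathscr H_{p,0}$ is the closure of the homogeneous holomorphic polynomials of degree $p$ in independent standard complex Gaussian variables.

\subsection{Malliavin calculus and probability distances}\label{sec:stein}

The distances $\TV$, $d_{\rm Kol}$, $\dW$ and $\dZ$ between $F$ and $G$ are the suprema of $|\E\psi(F)-\E\psi(G)|$ over four classes of functions $\psi$. These are, respectively, indicators of Borel sets, indicators of lower orthants, $1$-Lipschitz functions, and functions $\psi\in C^2(\R)$ with $\psi''$ $1$-Lipschitz.

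Let $F\in\mathcal H_k$ with $\E F^2=1$. Then $\Gamma_F\ge0$, $\E\Gamma_F=1$, and
\begin{equation}\label{eq:ibp}
\E[Fg(F)]=\E[g'(F)\Gamma_F]
\end{equation}
whenever $g$ is Lipschitz or belongs to $C^\infty_{\rm pol}$. By \cite[Theorem~5.1.3]{NPbook},
\begin{equation}\label{eq:stein}
\max\{\TV(F,N),\dW(F,N)\}\le2\,\E|\Gamma_F-1|.
\end{equation}
For a pair $F=(F_1,F_2)\in\mathcal H_k^2$ with positive definite covariance $\Sigma$, let $\Gamma_F$ be the matrix $(k^{-1}\langle DF_i,DF_j\rangle)_{i,j}$. Then \cite[Proposition~4.3.2 and the proof of Theorem~6.1.1]{NPbook} give
\begin{equation}\label{eq:stein2}
\dW(F,N_\Sigma)\le\sqrt2\,\|\Sigma^{-1}\|_{\rm op}\|\Sigma\|_{\rm op}^{1/2}\,\E\|\Gamma_F-\Sigma\|_{\HS}.
\end{equation}
The next result is used only for Theorem~\ref{thm:complex}(ii).

\begin{theorem}[{\cite[Theorem~1.1]{CCL2}}]\label{thm:CCL}
Let $p+q\ge2$ and $F_n\in\mathscr H_{p,q}$. Suppose that $\Sigma_n\to\Sigma$, that $\Sigma$ is positive definite, and that $F_n\to N_\Sigma$ in law. Then, in the notation of Theorem~\ref{thm:complex}, both $\|\varrho_n-\phi_\Sigma\|_{W^{m,r}(\R^2)}$ and $d_*(F_n,N_\Sigma)$ are comparable to
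\[
|\E F_n^3|+|\E[F_n^2\overline{F_n}]|+\bigl(\E|F_n|^4-2(\E|F_n|^2)^2-|\E F_n^2|^2\bigr)+\|\Sigma_n-\Sigma\|_{\HS}.
\]
\end{theorem}

\section{Moment identities and optimal Gaussian approximation}\label{sec:main}

In Subsections~\ref{sec:identity}--\ref{sec:rates}, $F$ is given by \eqref{eq:cyl}, $\E F^2=1$ and $\Gamma=\Gamma_F$.

\subsection{A complex deformation and the basic identity}\label{sec:identity}

For $\eps\in\C$ with $|\eps|\le1$, let $\gamma_\eps$ be the centered Gaussian law on $\C$ with $\int|z|^2\dd\gamma_\eps=1$ and $\int z^2\dd\gamma_\eps=\eps$. Its Fourier transform is
\[
\int e^{\ii(\bar az+a\bar z)}\dd\gamma_\eps(z)=\exp\bigl(-|a|^2-\tfrac12\bar a^2\eps-\tfrac12a^2\bar\eps\bigr).
\]
Hence, for $|\eps|<1$ and smooth $h$ with polynomially bounded derivatives,
\begin{equation}\label{eq:heat}
\frac{\partial}{\partial\bar\eps}\int h\dd\gamma_\eps=\frac12\int\bar\partial^2h\dd\gamma_\eps.
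\end{equation}
Define two holomorphic polynomials in $(\eps,z)\in\C\times\C^n$ by
\[
F_\eps(z):=\bigl(e^{-\eps\,\partial\cdot\partial/2}f\bigr)(z),\qquad
G_\eps(z):=\sum_{j=1}^n\bigl(\partial_jF_\eps(z)\bigr)^2-k\eps^{k-1}.
\]
Then $F_1(X)=F$ and $G_1(X)=k(\Gamma-1)$. Since $f$ is homogeneous,
\begin{equation}\label{eq:scaling}
F_{a^2\eps}(az)=a^kF_\eps(z),\qquad G_{a^2\eps}(az)=a^{2k-2}G_\eps(z),\qquad a\in\C.
\end{equation}
Let $Z_\eps\sim\gamma_\eps^{\otimes n}$ and $\xi_\eps\sim\gamma_{-\eps^k}$ be independent, and put
\[
W_\eps:=F_\eps(Z_\eps),\qquad Y_\eps:=W_\eps+\xi_\eps.
\]
At $\eps=1$ we may take $Z_1=X$ and $Y_1=F+\ii N$. For $m\in\{2,3\}$ let $\beta_m:=1+(m-2)k/2$, and define a measure on $\R^3=\C\times\R$ by
\begin{equation}\label{eq:mu}
\mu_m(B):=\frac1k\int_0^1t^{\beta_m}\,\E\bigl[|G_t(Z_t)|^2\,\mathbf 1_B(Y_t,N')\bigr]\dd t.
\end{equation}
These measures are absolutely continuous and have finite moments of all orders. We write $\mu:=\mu_2$, and note that $0\le\mu_3\le\mu$.

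\begin{lemma}\label{lem:CR}
Let $m\in\{2,3\}$. Let $h:\C\to\C$ be smooth and bounded, with bounded derivatives of all orders, and suppose that $h(e^{\ii\theta}w)=e^{-\ii m\theta}h(w)$. Then
\[
\E\bigl[h(F+\ii N)(\Gamma-1)\bigr]=\int_{\C\times\R}\bar\partial^2h(w)\dd\mu_m(w,x).
\]
\end{lemma}

\begin{proof}
The function $v(\eps):=\E[h(Y_\eps)G_\eps(Z_\eps)]$ is continuous on the closed unit disc and smooth in its interior. Its $\bar\eps$-derivative has three contributions. We omit the argument $Z_\eps$. Since $F_\eps$ and $G_\eps$ are holomorphic in $z$, \eqref{eq:heat} shows that the law of $Z_\eps$ contributes
\[
\frac12\E\Bigl[\Bigl(\bar\partial^2h(Y_\eps)\,\overline{\textstyle\sum_j(\partial_jF_\eps)^2}+\bar\partial h(Y_\eps)\,\overline{\partial\cdot\partial F_\eps}\Bigr)G_\eps\Bigr].
\]
Both polynomials are holomorphic in $\eps$, and $\partial_\eps F_\eps=-\frac12\partial\cdot\partial F_\eps$. So the explicit dependence on $\eps$ contributes $-\frac12\E[\bar\partial h(Y_\eps)\overline{\partial\cdot\partial F_\eps}\,G_\eps]$. By \eqref{eq:heat} again, the law of $\xi_\eps$ contributes $-\frac12k\bar\eps^{k-1}\E[\bar\partial^2h(Y_\eps)G_\eps]$. The sum is
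\begin{equation}\label{eq:dbar}
\frac{\partial v}{\partial\bar\eps}=\frac12\E\bigl[\bar\partial^2h(Y_\eps)\,|G_\eps(Z_\eps)|^2\bigr].
\end{equation}

For $|a|=1$, the pair $(Z_{a^2\eps},\xi_{a^2\eps})$ has the law of $(aZ_\eps,a^k\xi_\eps)$. By \eqref{eq:scaling}, $v(a^2\eps)=a^{-mk+2k-2}v(\eps)$, that is, $v(te^{\ii\varphi})=e^{-\ii\beta_m\varphi}v(t)$. At $\eps=t\in(0,1)$ the left side of \eqref{eq:dbar} therefore equals $\frac12(v'(t)+\beta_mv(t)/t)$. It follows that
\[
\bigl(t^{\beta_m}v(t)\bigr)'=t^{\beta_m}\E\bigl[\bar\partial^2h(Y_t)|G_t(Z_t)|^2\bigr].
\]
Integrate over $(0,1)$ and use $v(1)=k\,\E[h(F+\ii N)(\Gamma-1)]$.
\end{proof}

To pass from test functions on $\C$ to test functions on $\R$, we use an elementary inversion formula. Let $\theta$ and $U$ be independent and uniform on $[0,2\pi]$ and $[-1,1]$, and let $R:=\sqrt{1-U^2}$. Then $\omega:=(Re^{\ii\theta},U)$ is uniform on the unit sphere of $\R^3$. Write
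\[
\mathcal A_mb(\rho):=\E_\theta\bigl[\cos(m\theta)\,b(\rho\cos\theta)\bigr].
\]

\begin{lemma}\label{lem:abel}
Let $b:[-1,1]\to\C$. If $b$ is even and $b(u)/u^2$ extends continuously to $[-1,1]$, then
\[
\int_0^1ub(u)\dd u=\E\bigl[R^{-2}\mathcal A_2b(R)\bigr].
\]
If $b$ is odd and $b(u)/u^3$ extends continuously to $[-1,1]$, then
\[
\int_0^1ub(u)\dd u=\E\bigl[R\,\mathcal A_3b(R)\bigr]+4\int_0^1r^{-2}\,\E\bigl[R\,\mathcal A_3b(rR)\bigr]\dd r.
\]
\end{lemma}

This lemma is proved in Subsection~\ref{sec:aux}. We can now derive the identity on which the paper rests.

\begin{proposition}\label{prop:identity}
Formula \eqref{eq:even} holds for every even $\psi\in C^\infty_{\rm pol}$. For odd $\psi\in C^\infty_{\rm pol}$,
\begin{equation}\label{eq:odd}
\E\psi(F)=\frac{\E F^3}6\,\E\psi'''(N)+\int_{\R^3}K_\psi(y)\dd\mu_3(y).
\end{equation}
Here $g_r(x):=\E\psi'''(x+\sqrt{1-r^2}\,N)$, $Q(\omega):=(\omega_1^2+\omega_2^2)(\omega_1-\ii\omega_2)$, and
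\[
K_\psi(y):=\frac14\E\bigl[Q(\omega)g_1'(\langle\omega,y\rangle)\bigr]+\int_0^1\E\bigl[Q(\omega)g_r'(r\langle\omega,y\rangle)\bigr]\dd r.
\]
\end{proposition}

\begin{proof}
Put $M(\lambda):=e^{\lambda^2/2}\E[e^{\ii\lambda F}(\Gamma-1)]$. This function is smooth. By \eqref{eq:ibp}, $M(0)=0$, $M'(0)=\ii\E F^3/2$, and the derivative of $e^{\lambda^2/2}\E e^{\ii\lambda F}$ is $-\lambda M(\lambda)$. Hence
\begin{equation}\label{eq:cf}
e^{\lambda^2/2}\E e^{\ii\lambda F}-1=-\lambda^2\int_0^1uM(\lambda u)\dd u.
\end{equation}
For $\rho\in\R$, apply Lemma~\ref{lem:CR} to
\[
h(w):=\E_\theta\bigl[e^{-\ii m\theta}\exp\bigl(\ii\rho\,\mathrm{Re}(e^{-\ii\theta}w)\bigr)\bigr].
\]
The left side of the lemma equals $e^{-\rho^2/2}\mathcal A_mM(\rho)$. On the right side, $\bar\partial^2$ multiplies the integrand by $-\rho^2e^{2\ii\theta}/4$. Writing $\widehat\mu_m(x):=\int e^{\ii\langle x,y\rangle}\dd\mu_m(y)$, we get
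\[
\mathcal A_mM(\rho)=-\frac{\rho^2}4e^{\rho^2/2}\,\E_\theta\bigl[e^{-\ii(m-2)\theta}\widehat\mu_m(\rho e^{\ii\theta},0)\bigr].
\]
Take $\rho=\lambda rR$. Since $\widehat\mu_m(w,x)=e^{-x^2/2}\widehat\mu_m(w,0)$ and $R^2+U^2=1$, this becomes
\begin{equation}\label{eq:AM}
\mathcal A_mM(\lambda rR)=-\frac{\lambda^2r^2R^2}4e^{\lambda^2r^2/2}\,\E_\theta\bigl[e^{-\ii(m-2)\theta}\widehat\mu_m(\lambda r\omega)\bigr].
\end{equation}
The operator $\mathcal A_2$ annihilates odd functions, and $\mathcal A_3$ annihilates even functions and linear functions. Apply Lemma~\ref{lem:abel} to the even and odd parts of $u\mapsto M(\lambda u)-M'(0)\lambda u$. Using \eqref{eq:cf}, \eqref{eq:AM} and $R^3e^{-\ii\theta}=Q(\omega)$, we obtain
\begin{align*}
\E\cos(\lambda F)-e^{-\lambda^2/2}&=\frac{\lambda^4}4\E\widehat\mu(\lambda\omega)=\frac14\int\frac{\lambda^3\sin(\lambda|y|)}{|y|}\dd\mu(y),\\
\ii\,\E\sin(\lambda F)&=\frac{\E F^3}6(\ii\lambda)^3e^{-\lambda^2/2}+\frac{\lambda^4}4\E\bigl[Q(\omega)\widehat\mu_3(\lambda\omega)\bigr]\\
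&\quad+\lambda^4\int_0^1e^{-\lambda^2(1-r^2)/2}\,\E\bigl[Q(\omega)\widehat\mu_3(\lambda r\omega)\bigr]\dd r.
\end{align*}
Fourier inversion gives \eqref{eq:even} and \eqref{eq:odd} for compactly supported $\psi$. For general $\psi$, multiply by even cutoff functions and use dominated convergence. In the even case the domination comes from $|\psi'''(a)|/a\le\sup_{[0,a]}|\psi^{(4)}|$.
\end{proof}

\begin{corollary}\label{cor:moments}
Inequality \eqref{eq:order} holds. Moreover, $\mu(\R^3)=\kappa_4(F)/6$ and
\begin{equation}\label{eq:Delta}
\begin{aligned}
\Delta_s(F)&=\frac{s(s-1)}4\int_{\R^3}|y|^{s-4}\dd\mu(y),\qquad s>1,\ s\ne2,\\
\Delta_1(F)&=\pi\lim_{a\downarrow0}\frac{\mu\{|y|\le a\}}{4\pi a^3/3}.
\end{aligned}
\end{equation}
\end{corollary}

\begin{proof}
Let $\Lambda(a):=\E(|F|-a)_+^2-\E(|N|-a)_+^2$. This is a $C^1$ function on $[0,\infty)$, with $\Lambda(0)=0$ and $\Lambda'(0)=2\Delta_1(F)$. For $\chi\in C_c^\infty(0,\infty)$, the function $\psi(x)=\frac12\int\chi(a)(|x|-a)_+^2\dd a$ is even and belongs to $C^\infty_{\rm pol}$, and $\psi'''=\chi$ on $(0,\infty)$. So \eqref{eq:even} says that the image of $\mu$ under $y\mapsto|y|$ has density $2a\Lambda(a)$. This proves $\Lambda\ge0$ and the formula for $\Delta_1$.

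For $s>1$, $s\ne2$, direct integration gives
\[
|x|^s=\frac{s(s-1)(s-2)}2\int_0^\infty\bigl((|x|-a)_+^2-x^2\mathbf 1_{\{s<2\}}\bigr)a^{s-3}\dd a.
\]
The integrand has constant sign, so we may take expectations at $x=F$ and at $x=N$ and subtract. This proves the formula for $\Delta_s$. The case $s=4$ gives the total mass.
\end{proof}

\subsection{The absolute moment theorem}\label{sec:stability}

Formula \eqref{eq:Delta} shows that $\Delta_1(F)$ only sees $G_t(Z_t)$ on the event where $W_t$ is small. To recover $\Gamma-1$ from this, uniformly in $k$, we need three lemmas. Their proofs are in Subsection~\ref{sec:aux}. The first is the decomposition of Klartag \cite{Klartag}.

\begin{lemma}\label{lem:needle}
Let $g$ be a holomorphic polynomial on $\C^n$ with $g(0)=0$, and let $\zeta_0$ be a standard complex Gaussian variable. There is a pair $(A,B)$ of random vectors in $\C^n$, independent of $\zeta_0$, such that $g(A)=0$ almost surely and $A+\zeta_0B$ is a standard complex Gaussian vector.
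\end{lemma}

\begin{lemma}\label{lem:submean}
For holomorphic polynomials $g,h$ on $\C^n$ with $g(0)=0$,
\[
\E\bigl[|h(\zeta)|^2e^{-|g(\zeta)|^2}\bigr]\ge\frac{|h(0)|^2}{1+\E|g(\zeta)|^2}.
\]
\end{lemma}

For $t\in(0,1)$ we realize $Z_t$ as $\sqrt t\,X+\sqrt{1-t}\,\zeta$, with $\zeta$ independent of $X$. By \eqref{eq:scaling},
\begin{equation}\label{eq:coupling}
W_t=t^{k/2}F_1\bigl(X+\sqrt{t^{-1}-1}\,\zeta\bigr),\qquad
G_t(Z_t)=t^{k-1}G_1\bigl(X+\sqrt{t^{-1}-1}\,\zeta\bigr).
\end{equation}

\begin{lemma}\label{lem:variance}
We have $\E|W_t|^2=1$. The conditional variance $V_t:=\E[\,|W_t-t^{k/2}F|^2\mid X]$ satisfies $\E(V_t-1)_+\le\E|\Gamma-1|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $S:=\E|\Gamma-1|$. In view of \eqref{eq:stein} and Corollary~\ref{cor:moments}, it remains to show that $S^2\le C_s\Delta_s(F)$. We may assume $S>0$. We compare both sides with
\[
J:=\frac1k\int_0^{2^{-1/k}}t\,\E\bigl[|G_t(Z_t)|^2e^{-2|W_t|^2}\bigr]\dd t.
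\]
Throughout the proof, $\eta:=t^k$.

\emph{Step 1: $\Delta_s(F)\ge c_sJ$.} Given $Z_t$, the vector $(Y_t,N')$ is Gaussian with mean $(W_t,0)$. Its coordinates are independent, with variances $(1-\eta)/2$, $(1+\eta)/2$ and $1$. Let $c_0:=2(2\pi)^{-3/2}$. For $\eta\le1/2$, its density at $y$ is at least $c_0e^{-2|y-(W_t,0)|^2}$. The average of this bound over $y$ and $-y$ is at least $c_0e^{-2|y|^2}e^{-2|W_t|^2}$. Hence
\[
\int\chi\dd\mu\ge c_0J\int_{\R^3}\chi(y)e^{-2|y|^2}\dd y
\]
for every radial $\chi\ge0$. By \eqref{eq:Delta},
\begin{equation}\label{eq:DeltaJ}
\Delta_s(F)\ge c_sJ\qquad\text{for all }s\in[1,\infty)\setminus\{2\},
\end{equation}
where $c_s>0$ depends only on $s$.

\emph{Step 2: return to the real Gaussian space.} Fix $X$, and regard $g:=2(W_t-\sqrt\eta\,F)$ and $h:=G_t(Z_t)$ as holomorphic polynomials in $\zeta$. By \eqref{eq:coupling}, $g(0)=0$ and $h(0)=kt^{k-1}(\Gamma-1)$. Also $2|W_t|^2\le4\eta F^2+|g|^2$. Apply Lemma~\ref{lem:submean} conditionally on $X$. Since $kt^{2k-1}\dd t=\eta\dd\eta$, we find
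\begin{equation}\label{eq:Jlower}
J\ge\int_0^{1/2}\E\Bigl[\frac{(\Gamma-1)^2}{1+4V_t}\,\eta e^{-4\eta F^2}\Bigr]\dd\eta.
\end{equation}

\emph{Step 3: removal of the weights.} Let $L:=8S^{-1/8}$. Since $S\le2$, we have $L^2\ge48$. Define
\[
w(x):=\int_0^{1/2}\eta e^{-4\eta x^2}\dd\eta\ge\frac{e^{-2}}{8(1+x^2)^2},
\]
where the bound comes from restricting to $\eta\le1/(2+2x^2)$. Insert the factor $1=w(F)^{-1}\int_0^{1/2}\eta e^{-4\eta F^2}\dd\eta$ and use Cauchy--Schwarz together with \eqref{eq:Jlower}. This gives $\E[|\Gamma-1|\mathbf 1_{\{|F|\le L\}}]\le\sqrt{JI}$, where
\[
I:=\int_0^{1/2}\E\Bigl[\mathbf 1_{\{|F|\le L\}}\frac{1+4V_t}{w(F)^2}\,\eta e^{-4\eta F^2}\Bigr]\dd\eta.
\]
We have $1+4V_t\le5+4(V_t-1)_+$. By Lemma~\ref{lem:variance} and \eqref{eq:stein},
\[
I\le C\,\E\bigl[(1+F^2)^2\mathbf 1_{\{|F|\le L\}}\bigr]+CL^8S\le C'\bigl(1+L^4S+L^8S\bigr).
\]
As $L^8S=8^8$, the quantity $I$ is bounded by an absolute constant.

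For the tail, apply \eqref{eq:ibp} to $x\mapsto\sgn(x)(|x|-L/2)_+$ and use \eqref{eq:stein} once more:
\[
\frac{L^2}2\PP(|F|>L)\le\E\bigl[\Gamma\mathbf 1_{\{|F|>L/2\}}\bigr]\le3S+\PP(|N|>L/2)\le3S+105\Bigl(\frac2L\Bigr)^8\le4S.
\]
Thus $\PP(|F|>L)\le S/6$. Finally, $\E\Gamma=1$ and $\Gamma\ge0$ give
\[
\frac S2=\E(1-\Gamma)_+\le\sqrt{JI}+\PP(|F|>L)\le C\sqrt J+\frac S6.
\]
Hence $S\le3C\sqrt J$, and \eqref{eq:DeltaJ} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
Theorem~\ref{thm:main} gives (b)$\Rightarrow$(c)$\Rightarrow$(d), and (d)$\Rightarrow$(a) is clear. The implication (a)$\Rightarrow$(b) holds whenever $|F_n|^s$ is uniformly integrable. For $s<2$ this follows from $\E F_n^2=1$. For bounded orders it follows from hypercontractivity.
\end{proof}

\subsection{Optimal rates}\label{sec:rates}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
(i) The test functions $x^3/6$ and $|x|^3/6$ give the lower bound. For the upper bound we may assume, by mollification, that $\psi\in C^\infty_{\rm pol}$ and $|\psi'''|\le1$. The even and odd parts of $\psi$ satisfy the same conditions. By \eqref{eq:Delta},
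\begin{equation}\label{eq:inverse}
\int|y|^{-1}\dd\mu_3(y)\le\int|y|^{-1}\dd\mu(y)=\tfrac23\Delta_3(F).
\end{equation}
For even $\psi$, \eqref{eq:even} therefore gives $|\E\psi(F)-\E\psi(N)|\le\Delta_3(F)/6$. This settles the symmetric case.

Let $\psi$ be odd. By \eqref{eq:odd} and \eqref{eq:inverse}, it suffices to prove that $|K_\psi(y)|\le C/|y|$. The variable $u=\langle\omega,y/|y|\rangle$ is uniform on $[-1,1]$. Since $Q$ is a homogeneous cubic, the conditional expectation of $Q(\omega)$ given $u$ is an odd polynomial $P(u)$ of degree at most three. It is bounded by $1$ on $[-1,1]$, so its coefficients are bounded by an absolute constant. Integration by parts gives, for bounded smooth $g$ and $r>0$,
\[
\bigl|\E[Q(\omega)g'(r\langle\omega,y\rangle)]\bigr|=\frac12\Bigl|\int_{-1}^1P(u)g'(r|y|u)\dd u\Bigr|\le\frac{C\|g\|_\infty}{r|y|}.
\]
We apply this to $g_1$, with $r=1$, and to $g_r-g_0$. By \cite[Proposition~3.6.1]{NPbook}, $\TV(\sqrt{1-r^2}\,N,N)\le2r^2$, so $\|g_r-g_0\|_\infty\le4r^2$. Both terms thus contribute at most $C/|y|$ to $K_\psi(y)$. What remains is
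\[
\frac12\int_{-1}^1P(u)\int_0^1g_0'(r|y|u)\dd r\dd u=\frac1{2|y|}\int_{-1}^1\frac{P(u)}u\bigl(g_0(|y|u)-g_0(0)\bigr)\dd u.
\]
This is also at most $C/|y|$ in modulus, because $P(u)/u$ is bounded.

(ii) By \eqref{eq:coupling} and the orthogonality of the monomials in $\zeta$, the function $t^{2-2k}\E|G_t(Z_t)|^2$ is nonincreasing in $t$. With $u=t^{2k}$ we can therefore write
\[
k^{-1}t\,\E|G_t(Z_t)|^2\dd t=\ell(u)\dd u,
\]
where $\ell$ is nonincreasing and $\int_0^1\ell=\kappa_4(F)/6$.

The conditional density of $(Y_t,N')$ given $Z_t$ is at most $c_0(1-u)^{-1/2}$. By Chebyshev's integral inequality, the density of $\mu$ is at most
\[
c_0\int_0^1(1-u)^{-1/2}\ell(u)\dd u\le2c_0\int_0^1\ell(u)\dd u=\frac{c_0}3\kappa_4(F).
\]
For $s=1$ the upper bound now follows from \eqref{eq:Delta}. For $1<s\le4$, use the density bound on $\{|y|\le1\}$ and the total mass on the complement. For $s>4$, Cauchy--Schwarz and hypercontractivity give
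\[
\E\bigl[|G_t(Z_t)|^2|(Y_t,N')|^{s-4}\bigr]\le C_{k,s}\E|G_t(Z_t)|^2,
\]
and the upper bound follows again.

In the same way, $\E[|G_t(Z_t)|^2|W_t|^2]\le C_k\E|G_t(Z_t)|^2$. Jensen's inequality for the measure weighted by $|G_t(Z_t)|^2$ yields
\[
J\ge e^{-2C_k}\int_0^{1/4}\ell(u)\dd u\ge\frac{e^{-2C_k}}{24}\kappa_4(F).
\]
Together with \eqref{eq:DeltaJ}, this is the lower bound.
\end{proof}

\subsection{Complex integrals and holomorphic functionals}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Let $F_n^\theta:=\mathrm{Re}(e^{-\ii\theta}F_n)\in\mathcal H_{p_n+q_n}$, and let $\sigma_{n,\theta}^2$ be its variance. For large $n$ these variances are bounded above and away from zero in terms of $\Sigma$. There is $a_s>0$ such that $|w|^s=a_s\E_\theta|\mathrm{Re}(e^{-\ii\theta}w)|^s$ for all $w\in\C$. Hence
\begin{equation}\label{eq:average}
\Delta_s(F_n)=a_s\,\E_\theta\bigl[\sigma_{n,\theta}^s\,\Delta_s(F_n^\theta/\sigma_{n,\theta})\bigr]\ge0.
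\end{equation}
With $e_\theta=(\cos\theta,\sin\theta)$, Theorem~\ref{thm:main} and Jensen's inequality give
\[
\E\,\E_\theta\bigl|\langle(\Gamma_{F_n}-\Sigma_n)e_\theta,e_\theta\rangle\bigr|\le C_{s,\Sigma}\sqrt{\Delta_s(F_n)}.
\]
The map $T\mapsto\E_\theta|\langle Te_\theta,e_\theta\rangle|$ is a norm on the symmetric $2\times2$ matrices, so it is equivalent to $\|\cdot\|_{\HS}$. The bound in (i) now follows from \eqref{eq:stein2}. For $s=1$ it shows that $\E|F_n|\to\E|N_\Sigma|$ implies convergence in law. The converse holds by uniform integrability.

For a fixed bidegree, \eqref{eq:average} and Theorem~\ref{thm:rates}(ii) give $\Delta_s(F_n)\asymp\Delta_4(F_n)$. By Wick's formula,
\[
2\Delta_4(F_n)=\E|F_n|^4-2(\E|F_n|^2)^2-|\E F_n^2|^2.
\]
So the first assertion of (ii) follows from Theorem~\ref{thm:CCL}. If $p\ne q$ and $\E|F_n|^2=1$, rotation invariance makes both third moments vanish and forces $\Sigma_n=I_2/2$. It remains to take $s=1$ and to note that $\E|\zeta|=\sqrt\pi/2$.
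\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holo}]
Condition $F$ on finitely many coordinates, and take Fej\'er means with respect to the rotations $\zeta\mapsto e^{\ii\theta}\zeta$. This approximates $F$ in $L^2$ by holomorphic polynomials vanishing at $0$, without increasing the $L^4$ norm. We may therefore assume that $F$ is such a polynomial. By Lemma~\ref{lem:needle}, it has the same law as
\[
F^\sharp:=\sum_{j\ge1}\frac{c_j}{\sqrt{j!}}\,\zeta_0^j,
\]
where the random coefficients $c_j$ are independent of $\zeta_0$. Put $a:=|c_1|$, $b^2:=\sum_{j\ge2}|c_j|^2$ and $v:=a^2+b^2$, so that $\E v=1$. Coupling $F^\sharp$ with the standard complex Gaussian variable $e^{\ii\arg c_1}\zeta_0$ gives
\begin{equation}\label{eq:W2}
\dW(F,\zeta)^2\le\E(a-1)^2+\E b^2.
\end{equation}

Let $\E_0$ denote expectation in $\zeta_0$ only. The number $\E_0|\zeta_0|^{2j-1}/j!$ equals $\sqrt\pi/2$ for $j=1$, and is at most $3\sqrt\pi/8$ for $j\ge2$. Hence
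\[
\E_0|F^\sharp|\le\bigl(\E_0|\zeta_0|\bigr)^{1/2}\bigl(\E_0[|F^\sharp|^2/|\zeta_0|]\bigr)^{1/2}\le\frac{\sqrt\pi}2\,\rho,\qquad\rho:=\bigl(a^2+\tfrac34b^2\bigr)^{1/2}.
\]
We have $\E(\rho-1)^2+\frac14\E b^2=2(1-\E\rho)$ and $(a-1)^2\le2(\rho-1)^2+\frac32b^2$. So the right side of \eqref{eq:W2} is at most
\[
20(1-\E\rho)\le\frac{40}{\sqrt\pi}\Bigl(\frac{\sqrt\pi}2-\E|F|\Bigr),
\]
which proves the first bound.

For the second bound, Jensen's inequality on circles gives
\[
\E_0|F^\sharp|^4\ge\sum_{i,j\ge1}\binom{i+j}i|c_i|^2|c_j|^2\ge2v^2+2vb^2.
\]
Thus $\delta:=\E|F|^4-2\ge2\operatorname{Var}v+2\E[vb^2]$. By Chebyshev's inequality,
\[
\E b^2\le2\E[vb^2]+\tfrac12\PP(v<\tfrac12)\le\delta.
\]
Also $\E(a-1)^2\le2\operatorname{Var}v+2\E b^2\le3\delta$. Now use \eqref{eq:W2}.
\end{proof}

\subsection{Auxiliary estimates}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:abel}]
Both sides of the two identities are continuous in the supremum norm of $b(u)/u^2$ and of $b(u)/u^3$, respectively. It is therefore enough to check $b(u)=u^{2j}$ and $b(u)=u^{2j+1}$ for $j\ge1$. With $a_j:=\E\cos^{2j}\theta=4^{-j}\binom{2j}j$, one has
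\begin{gather*}
\E[\cos2\theta\cos^{2j}\theta]=\frac{ja_j}{j+1},\qquad
\E[\cos3\theta\cos^{2j+1}\theta]=\frac{ja_{j+1}}{j+2},\\
\E R^{2j-2}=\frac1{2ja_j},\qquad \E R^{2j+2}=\frac1{(2j+3)a_{j+1}}.
\end{gather*}
The right sides of the two identities are thus
\[
\frac1{2j+2}\qquad\text{and}\qquad\frac j{(j+2)(2j+3)}\Bigl(1+\frac2j\Bigr)=\frac1{2j+3},
\]
as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:needle}]
For $n=1$ take $A=0$ and $B=1$. Let $n\ge2$ and fix $\delta\in(0,1)$. Let $\zeta_1,\zeta_2,\dots$ be independent standard complex Gaussian variables. We construct random vectors $A_j$ and Hermitian matrices $0\le T_j\le I$, starting from $A_0=0$ and $T_0=I$.

Let $E_j$ be the spectral subspace of $T_j$ for $[\delta^2,\infty)$. If $\dim E_j\le1$, put $(A_{j+1},T_{j+1}):=(A_j,T_j)$. Otherwise choose measurably a unit vector $u\in E_j$ with $\sum_iu_i\,\partial_ig(A_j)=0$, and put
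\[
A_{j+1}:=A_j+\delta\zeta_{j+1}u,\qquad T_{j+1}:=T_j-\delta^2uu^*\ge0.
\]
Each nontrivial step lowers the trace by $\delta^2$. Hence $\dim E_l\le1$ for $l:=\lceil n/\delta^2\rceil$.

Let $\zeta$ be an independent standard complex Gaussian vector. Given $(A_j,T_j)$, the vectors $A_{j+1}+T_{j+1}^{1/2}\zeta$ and $A_j+T_j^{1/2}\zeta$ have the same Gaussian law. So $A_j+T_j^{1/2}\zeta$ is standard for every $j$. By Jensen's inequality, the moments of $|A_j|$ are bounded by those of $|\zeta|$.

By the mean value property, $g(A_j)$ is a martingale starting at $0$. The choice of $u$ removes the linear Taylor term of each increment, so the increments have $L^2$ norm at most $C_g\delta^2$. Therefore $\E|g(A_l)|^2\le C_g^2\,l\delta^4$, which tends to $0$ with $\delta$.

The pairs $(A_l,T_l)$ are tight. Any limit in law $(A,T)$ as $\delta\to0$ satisfies $g(A)=0$ and $\operatorname{rank}T\le1$, and $A+T^{1/2}\zeta$ is standard. It remains to write $T=BB^*$ with $B$ a measurable function of $T$.
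\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:submean}]
Take $(A,B)$ from Lemma~\ref{lem:needle}. Write $g(A+zB)=\sum_{j\ge1}c_jz^j/\sqrt{j!}$ and $v:=\sum_j|c_j|^2$. Then $\E v=\E|g(\zeta)|^2$ and $\E h(A)=\E h(\zeta)=h(0)$.

Fix $(A,B)$. On each circle $|z|^2=u$, use Jensen's inequality and the subharmonicity of $\log|h(A+zB)|$. Since $|\zeta_0|^2$ is exponentially distributed, this gives
\[
\E_0\bigl[(|h|^2e^{-|g|^2})(A+\zeta_0B)\bigr]\ge|h(A)|^2\int_0^\infty\exp\Bigl(-u-\sum_{j\ge1}|c_j|^2\frac{u^j}{j!}\Bigr)\dd u.
\]
By Jensen's inequality for the probability density $(1+v)e^{-(1+v)u}$, the integral is at least
\[
\frac1{1+v}\exp\Bigl(\frac v{1+v}-\sum_{j\ge1}\frac{|c_j|^2}{(1+v)^j}\Bigr)\ge\frac1{1+v}.
\]
Finally, Cauchy--Schwarz gives $\E[|h(A)|^2/(1+v)]\ge|\E h(A)|^2/(1+\E v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
Let $(P_u)$ be the Ornstein--Uhlenbeck semigroup, and choose $u$ with $e^{-2u}=t$. Taylor expansion of \eqref{eq:coupling} in $\zeta$ gives $\E[W_t\mid X]=t^{k/2}F$ and
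\[
\E\bigl[|W_t|^2\mid X\bigr]=\sum_\alpha\frac{t^{k-|\alpha|}(1-t)^{|\alpha|}}{\alpha!}\bigl(\partial^\alpha F_1(X)\bigr)^2.
\]
Let $X'$ be an independent copy of $X$. Since $\partial^\alpha F_1(X)\in\mathcal H_{k-|\alpha|}$, the coefficient of $H_\alpha(X')$ in the Hermite expansion of $F_1(\sqrt tX+\sqrt{1-t}X')$ is
\[
t^{(k-|\alpha|)/2}(1-t)^{|\alpha|/2}\,\partial^\alpha F_1(X)/\alpha!.
\]
By Mehler's formula and Parseval's identity, $\E[|W_t|^2\mid X]=P_u(F^2)$. In particular, $\E|W_t|^2=1$.

The generator of $(P_u)$ maps $F^2$ to $2k(\Gamma-F^2)$. Therefore
\[
V_t=P_u(F^2)-e^{-2ku}F^2=\int_0^u2ke^{-2k(u-r)}P_r\Gamma\dd r.
\]
The weight has total mass at most one, so
\[
(V_t-1)_+\le\int_0^u2ke^{-2k(u-r)}P_r|\Gamma-1|\dd r.
\]
Taking expectations proves the lemma.
\end{proof}

\section{Application to chaos projections}\label{sec:app}

Let $\Pi_k$ be the orthogonal projection onto $\mathcal H_k$, and assume that the underlying Hilbert space is infinite-dimensional. It is elementary that a functional bounded by one has weight at most $2/\pi$ on the first chaos. We show that the same bound holds, and is sharp, on every chaos.

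\subsection{Sharp norms}

\begin{theorem}\label{thm:projection}
Let $k\ge1$ and $r\in[2,\infty]$, and let $s$ be the conjugate exponent of $r$. Then, over real functionals $\Phi$,
\[
\sup_{\|\Phi\|_r\le1}\|\Pi_k\Phi\|_2=\|N\|_s.
\]
Suppose that $|\Phi|\le1$ and $\|\Pi_k\Phi\|_2\ge\sqrt{2/\pi}-\delta>0$ for some $\delta>0$. Then $F:=\Pi_k\Phi/\|\Pi_k\Phi\|_2$ satisfies
\[
\TV(F,N)+\E|\Phi-\sgn F|\le C\sqrt\delta,
\]
where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
By duality, the supremum equals $\sup\{\|F\|_s:F\in\mathcal H_k,\ \E F^2=1\}$. For $s=2$ there is nothing to prove. For $s<2$ it is at most $\|N\|_s$ by Theorem~\ref{thm:main}. This value is approached by $(k!\,n)^{-1/2}\sum_{i\le n}H_k(X_i)$ as $n\to\infty$.

In the second assertion, $\|\Pi_k\Phi\|_2=\E[\Phi F]\le\E|F|\le\sqrt{2/\pi}$. Hence
\[
\Delta_1(F)\le\delta,\qquad\E\bigl[|F|\,|\Phi-\sgn F|\bigr]=\E|F|-\E[\Phi F]\le\delta.
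\]
Theorem~\ref{thm:main} bounds $\TV(F,N)$. It then also bounds the right side of
\[
\E|\Phi-\sgn F|\le\sqrt\delta+2\PP(|F|\le\sqrt\delta).\qedhere
\]
\end{proof}

\subsection{Examples}

\begin{remark}[Growing orders]\label{rem:growing}
Let $X_{ij}$ be independent standard Gaussian variables, let $n_k:=\lceil2.7^k\rceil$, and put
\[
F^{(k)}:=n_k^{-1/2}\sum_{i\le n_k}X_{i1}\cdots X_{ik}\in\mathcal H_k.
\]
The third-order Lyapunov ratio is $(8/\pi)^{k/2}n_k^{-1/2}$, which tends to $0$. So $F^{(k)}\to N$ in law and in $\dZ$, and also in total variation by Corollary~\ref{cor:clt}. Nevertheless $\kappa_4(F^{(k)})=(3^k-3)/n_k\to\infty$. Thus the fourth moment cannot serve in the equivalences of Corollary~\ref{cor:clt}, nor in the lower bound of Theorem~\ref{thm:rates}(i).
\end{remark}

\begin{remark}[The square root]
For $F=(2n)^{-1/2}\sum_{i\le n}(X_i^2-1)$ one has $\TV(F,N)\asymp n^{-1/2}$ by \cite{NP15}, while $\Delta_s(F)\asymp\kappa_4(F)=12/n$. The exponent $1/2$ in \eqref{eq:main} is therefore optimal for every $s$.
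\end{remark}

\begin{remark}[Sums of real chaoses and small exponents]
Theorem~\ref{thm:main} fails on $\mathcal H_1\oplus\mathcal H_3$. Indeed, $F=N-aH_3(N)$ satisfies $\E|F|\ge\E[F\sgn N]=(1+a)\sqrt{2/\pi}$ and $\E F^2=1+6a^2$. So $\E|F|>\sqrt{2/\pi}\,\|F\|_2$ for small $a>0$. We do not know whether Theorem~\ref{thm:main} extends to $0<s<1$. For these exponents the integral in \eqref{eq:Delta} diverges at the origin, and positivity of $\mu$ no longer determines the sign.
\end{remark}

\end{document}
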